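\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Farthest Points on a Thin Convex Body:\\ Alexandrov's Area--Diameter Inequality in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alexandrov's conjecture, extended to $\R^{n+1}$, says that the doubly covered ball has the largest area among closed convex hypersurfaces of a given intrinsic diameter. The case $n=2$ was settled recently. We prove the conjecture for all sufficiently thin convex bodies in all sufficiently high dimensions, assuming neither symmetry nor smoothness. We show that: 1.\ in these dimensions the sharp inequality holds with a remainder term given by the width; 2.\ the doubly covered ball is then a strict local maximizer; 3.\ in every dimension the inequality holds up to an error cubic in the width.
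\end{abstract}

\section{Introduction}

Let $\Sigma$ be the boundary of a convex body $K\subset\R^{n+1}$, with its intrinsic metric. The radius at a point of $\Sigma$ is the distance to a farthest point. Wang \cite{W} proved that on a centrally symmetric convex polyhedron in $\R^3$, passing repeatedly to a farthest point leads, in the limit, to a pair of mutually farthest antipodal points. The radius never decreases along the way, and its largest value on $\Sigma$ is the intrinsic diameter. The classical quantitative question about farthest points is how small this value can be when the area is given.

Alexandrov \cite{A} conjectured that for $n=2$ the extremal surface is the doubly covered disk. Bounds with weaker constants were found by Calabi and Cao \cite{CC}, Shioya \cite{Sh} and Stehl\'{\i}k \cite{St}. A proof of the conjecture is presented in a recent preprint of Tseng \cite{T}, and Lai and Sun \cite{LS} obtain the inequality for spheres with any lower curvature bound.

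In higher dimensions the candidate is the doubly covered ball. Freitas and Krej\v{c}i\v{r}\'{\i}k \cite{FK} confirmed this under rotational symmetry. The problem is no longer one about positive curvature alone: for $k\geq2$, the ratio of volume to $(\text{diameter})^{2k}$ for $\mathbb{CP}^k$ exceeds that of the doubly covered ball by the factor $\frac12(4/\pi)^{2k}$.

In this work we study the bodies that compete most closely with the doubly covered ball, namely the thin ones.

\begin{definition}[Area, Diameter and Width]
We write $A$ for the $n$-dimensional area of $\Sigma$, $D$ for its intrinsic diameter, and $w$ for the least width of a slab containing $K$. If $K$ is $n$-dimensional, $\Sigma$ means two copies of $K$ glued along their boundary. The volume of the unit ball of $\R^n$ is $\omega_n$.
\end{definition}

The conjecture reads $A\leq2\omega_n(D/2)^n$. Our results are the following.

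\begin{theorem}\label{main}
There is an absolute constant $n_0$ such that, for each $n\geq n_0$, there is $\varepsilon_n>0$ with the following property. Every convex body in $\R^{n+1}$ with $w\leq\varepsilon_nD$ satisfies
\[
A\leq 2\omega_n\Big(\frac D2\Big)^n\Big(1-\Big(\frac wD\Big)^{5/2}\Big).
\]
\end{theorem}

\begin{theorem}\label{local}
Let $n\geq n_0$. Then $A\leq2\omega_n(D/2)^n$ for all compact convex sets in some Hausdorff neighborhood of a flat $n$-ball in $\R^{n+1}$. In this neighborhood, equality holds only for flat $n$-balls.
\end{theorem}

\begin{theorem}\label{cubic}
For each $n\geq2$ there is $C_n$ such that every convex body in $\R^{n+1}$ satisfies
\[
A\leq 2\omega_n\Big(\frac D2\Big)^n\Big(1+C_n\Big(\frac wD\Big)^{3}\Big).
\]
\end{theorem}

There is no room at first order in $w$. A right cylinder of radius $1$ and small height $w$ has $D=2+w$ and $A=2\omega_n(1+nw/2)$, so its deficit has order $w^2$. In particular, the exponent $5/2$ cannot be replaced by a number below $2$.

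We do not settle the whole conjecture. The sharp inequality is not proved here for bodies that are not thin, or for $3\leq n<n_0$. We have not computed $n_0$ or $\varepsilon_n$.

The paper is organized as follows.

In Section 2 we place two poles on opposite sides of a thin body, and show that minimizers from the poles almost follow the meridians.

In Section 3 we combine Toponogov's theorem with the Santal\'o inequality to prove Theorem \ref{cubic}.

In Section 4 we bound the sideways tilt of the normals, with a constant that does not depend on the dimension.

In Section 5 we prove Theorems \ref{main} and \ref{local}. A meridian that descends falls behind its flat model, and this costs area in each of $n-1$ directions. Only the tilt can restore that area, and for large $n$ it is too small.

\subsection*{Previous results}

We use the following known facts.

\begin{itemize}
\item Area and intrinsic diameter are monotone under inclusion of convex bodies, because the nearest point projection is $1$-Lipschitz.
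\item (Bieberbach.) A convex body of diameter at most $2$ in $\R^n$ has volume at most $\omega_n$, with equality only for unit balls.
\item (Toponogov, Bishop; see \cite{P}.) On a closed manifold of nonnegative sectional curvature, $\dist(p,\gamma(s))^2-s^2$ is concave along each unit speed geodesic $\gamma$. The Jacobian of $\exp_p$ is at most $1$ along minimizers.
\item The Hardy--Littlewood maximal operator $\mathcal M$ is bounded on $L^2(S^{n-1})$.
\item (Functional Santal\'o inequality \cite{AKM}, in the form of Lehec \cite{L}.) Let $h_1,h_2\geq0$ be Borel functions on $\R^n$ with $h_1(x)h_2(y)\leq e^{-\langle x,y\rangle}$ for all $x,y$. If $h_1$ is integrable with barycenter $0$, then $\int h_1\int h_2\leq(2\pi)^n$.
\end{itemize}

The boxes of size $d\times\sqrt d$ in Section 4 are modeled on the Macbeath regions of convex geometry.

\section{Preliminaries}

Fix $n\geq2$. The constants in $\lesssim$, $\gtrsim$ and $O(\cdot)$, and those called $C_0,c_0$, are \emph{absolute}. The constants $C,c>0$ may depend on $n$. We write $o(1)$ for a quantity that tends to $0$ as $w\to0$ with $n$ fixed, uniformly in everything else. The width $w$ is always as small as we need, depending on $n$. The mean over $\theta\in S^{n-1}$ is denoted by $\E$.

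\subsection{Poles and Meridians}

By monotonicity and scaling, $A$, $D$ and $w$ are continuous on bodies with interior points. So in Theorems \ref{main} and \ref{cubic} we may assume that $\Sigma$ is smooth and strictly convex, and that $D=2$. Both theorems hold for $K$ unless
\begin{equation}\label{hyp}
A\geq2\omega_n(1-w^{5/2}),
\end{equation}
so \emph{we assume \eqref{hyp} from now on}.

Write points as $X=(x,z)\in\R^n\times\R$, with $0\leq z\leq w$ on $K$. Then
\[
K=\{(x,z):x\in\Omega,\ g(x)\leq z\leq f(x)\},
\]
where $\Omega$ is convex of diameter at most $2$, $f$ is concave and $g$ is convex. At distance $d$ from $\partial\Omega$, the gradients of $f$ and $g$ have length at most $w/d$. Since $A\leq2|\Omega|+w|\partial\Omega|$, we have $|\Omega|\geq\omega_n-Cw$. By compactness and Bieberbach's theorem, after a translation $\Omega$ is within $o(1)$ of the unit ball.

\begin{definition}[Poles and Meridians]
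The poles are $p=(0,f(0))$ and $q=(0,g(0))$. Put
\[
\phi(X)=\min\{\dist(p,X),\dist(q,X)\}.
\]
The meridian $M_\theta$ is the part of $\Sigma$ lying over the ray $\R_{\geq0}\theta$. We denote the maximum of $\phi$ on $M_\theta$ by $\rho(\theta)$, and the radial function of $\Omega$ by $R(\theta)$.
\end{definition}

A concave or convex graph of height at most $w$ is longer than its base by at most $2w$. Hence
\begin{equation}\label{phi}
|x|\leq\phi(X)\leq|x|+2w,\qquad R\leq\rho\leq R+2w.
\end{equation}

We may move the origin by $o(1)$ so that
\begin{equation}\label{center}
\E[\rho(\theta)\theta]=0.
\end{equation}
Indeed, let $\rho_{x_0}$ be the function obtained with the origin at $x_0$, where $|x_0|\leq1/2$. It is within $o(1)$ of the radial function of the unit ball about $x_0$, whose odd part is $-\langle x_0,\theta\rangle$. So the continuous map $x_0\mapsto x_0+n\E[\rho_{x_0}(\theta)\theta]$ has size $o(1)$, and Brouwer's theorem gives it a fixed point.

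Relative to a direction $\theta$, we write a point of $\Sigma$ and its outer unit normal as
\[
X=(r\theta+y,z),\qquad \nu=(a\theta+\mu,b),\qquad y,\mu\perp\theta.
\]
We call $|\mu|$ the \emph{tilt}, and put $N=(a,b)$. By convexity,
\begin{equation}\label{supp}
\langle x',a\theta+\mu\rangle\leq ar+\langle y,\mu\rangle+w\qquad\text{for all }x'\in\Omega.
\end{equation}

\begin{lemma}\label{normal}
If $r\geq-1/10$ and $|y|\leq w^{1/3}$, then $|\mu|=o(1)$ and $a\geq-o(1)$.
\end{lemma}

\begin{proof}
By \eqref{supp}, $\sqrt{a^2+|\mu|^2}\leq ar+o(1)$. The right side is at most $a+o(1)$ if $a\geq0$, and at most $|a|/10+o(1)$ if $a<0$.
\end{proof}

\subsection{Geodesics}

\begin{lemma}\label{geo}
Let $\gamma:[0,L]\to\Sigma$ be a unit speed geodesic, with coordinates $r,y,z$ relative to $\theta$. Assume that it starts on the graph of $f$, that $|y|\leq w^{1/3}$ along it, and that
\[
r(0)=0,\qquad 1/4\leq L\leq r(L)+O(w).
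\]
Let $\Lambda_\gamma$ be the largest tilt on $\gamma$. Then $\Lambda_\gamma=o(1)$ and $y'=o(1)$. The vector $(r',z')$ has direction $(\cos\alpha,-\sin\alpha)$, where $\alpha$ is continuous and nondecreasing, $\alpha(0)=O(w)$, $\alpha\leq\pi+o(1)$ and $N=(\sin\alpha,\cos\alpha)+o(1)$. Moreover,
\begin{equation}\label{drift}
|y'(s)-y'(0)|\lesssim\Lambda_\gamma\,(\alpha(s)-\alpha(0)),\qquad
|y(s)-y(0)-sy'(0)|\lesssim w\Lambda_\gamma.
\end{equation}
The same holds for the graph of $g$, with $z$ reversed.
\end{lemma}

\begin{proof}
Since $r(s)\geq s-O(w)$, Lemma \ref{normal} applies along $\gamma$. We have $\gamma''=-\kappa\nu$ with $\kappa\geq0$. On $[0,1/4]$ we have $b\geq1/2$ and $z'=O(w)$, so $\int_0^{1/4}\kappa=O(w)$. Thus $\gamma'$ is almost constant there, which gives $y'(0)=o(1)$ and $\alpha(0)=O(w)$.

Consider the largest initial interval on which $|y'|\leq1/10$, and let $P=(r',z')$. We have $\langle P,N\rangle=-\langle y',\mu\rangle=o(1)$ and $|N|=1-o(1)$. By continuity, $N=(\sin\alpha,\cos\alpha)+o(1)$. Now $P'=-\kappa N$ gives $|P|\alpha'=(1-o(1))\kappa$, so $0\leq\kappa\leq2\alpha'$. Since $a\geq-o(1)$, the angle $\alpha$ cannot pass $\pi+o(1)$. The equation $y''=-\kappa\mu$ gives the first estimate in \eqref{drift}. In particular $y'=o(1)$, so the interval is all of $[0,L]$.

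On $[0,\pi+o(1)]$ we have $\alpha\lesssim\sin\alpha+1-\cos\alpha$. Hence $\alpha-\alpha(0)\leq C_0(-z'+1-r')+O(w)$. The integral of the right side over $[0,L]$ is $O(w)$, and the second estimate follows from the first.
\end{proof}

\subsection{Distance along a Meridian}

Orient $M_\theta$ from $p$ to $q$, and write its unit tangent in the $(r,z)$-plane as $T=(\cos\beta,-\sin\beta)$. Then $N=|N|(\sin\beta,\cos\beta)$, and $\beta$ increases from $O(w)$ to $\pi+O(w)$.

\begin{lemma}\label{ray}
Let $X\in M_\theta$ have $r\geq1/4$, and let $\gamma$ be a minimizer from $p$ to $X$ of length $L=\phi(X)$. Then $\Lambda_\gamma=o(1)$, and
\[
|y'(0)|+\max_\gamma|y|\lesssim w\Lambda_\gamma,\qquad
1-\langle\gamma'(L),T\rangle\lesssim\Lambda_\gamma^2(w^2+\beta^2).
\]
The same holds for $q$, with $z$ and the orientation reversed.
\end{lemma}

\begin{proof}
By \eqref{phi}, $L\leq r(X)+2w$, so $|y|\lesssim\sqrt w$ on $\gamma$. Lemma \ref{geo} applies, and $y(0)=y(L)=0$ gives the first estimate.

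At $X$ we have $\alpha=\beta+o(1)$, so $\langle\gamma',T\rangle>0$. The component of $\gamma'$ along $N/|N|$ is $-\langle y',\mu\rangle/|N|$, which has size at most $|y'|$. Hence $|\alpha-\beta|\lesssim|y'|$ and $1-\langle\gamma',T\rangle\lesssim|y'|^2$. Finally, \eqref{drift} gives $|y'|\lesssim\Lambda_\gamma(w+|\beta|+|y'|)$ at $X$, and the last term can be absorbed.
\end{proof}

\begin{lemma}\label{mer}
The arc $M_\theta\cap\{r\geq1/4\}$ consists of two branches, each running from an end of the arc to the point where $\phi=\rho(\theta)$. In the arc length $s$ of either branch, almost everywhere,
\[
\frac{d\phi}{ds}\geq\frac12,\qquad \frac{d(\phi-r)}{ds}\geq\frac18\Big(\frac{dz}{ds}\Big)^2-o(w^2).
\]
Moreover, $|\rho(\theta)-\rho(\theta')|\lesssim|\theta-\theta'|$.
\end{lemma}

\begin{proof}
Where $\phi|_{M_\theta}$ is differentiable, its derivative is $\langle\gamma'(L),T\rangle$ for any minimizer $\gamma$ realizing $\phi$. By Lemma \ref{ray}, this is at least $1/2$ if $\gamma$ comes from $p$, and at most $-1/2$ if it comes from $q$. Since $\phi$ is semiconcave on the arc, its derivative cannot jump upward. This gives the two branches. On the first one,
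\[
\frac{d(\phi-r)}{ds}\geq1-o(w^2+\beta^2)-\cos\beta\geq\frac{\beta^2}{8}-o(w^2),
\]
and the second one is symmetric.

A vector $v\perp\theta$ lifts, under $X\mapsto x/|x|$, to the tangent vector $rv-r\langle v,\mu\rangle N/|N|^2$ of $\Sigma$. Its length is at most $2|v|$. Lift a short arc from $\theta$ to $\theta'$, starting at the maximum point of $\phi$ on $M_\theta$. This gives $\rho(\theta')\geq\rho(\theta)-O(|\theta-\theta'|)$.
\end{proof}

\section{Proof of Theorem \ref{cubic}}

\subsection{Almost Opposite Directions}

Let $B$ be a large absolute constant, and define, in coordinates relative to $\theta$,
\[
\Lambda(\theta)=\sqrt w+\max\{|\mu|:X\in\Sigma,\ r\geq-B\sqrt w,\ |y|\leq B\sqrt w\}.
\]
By Lemma \ref{normal}, $\Lambda=o(1)$. Changing $\theta$ by $O(\sqrt w)$ changes $r$, $y$ and $\mu$ by $O(\sqrt w)$. We take $B$ large enough that the geodesics used below lie in the regions defining $\Lambda$.

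Identify $T_p\Sigma$ with $\R^n$ by the smallest rotation. The horizontal part of the tangent vector $\theta$ is then $\theta+O(w^2)$. Let $\rho_p(\theta)$ be the largest $s$ with $\phi(\exp_ps\theta)=s$. Define $\rho_q$ in the same way, and put $\hat\rho=\max\{\rho,\rho_p,\rho_q\}$. By Bishop's inequality, every Borel set $J\subset\R$ satisfies
\begin{equation}\label{bishop}
\operatorname{Area}\{\phi\in J\}\leq2n\omega_n\,\E\int_{J\cap[0,\hat\rho]}s^{n-1}\,ds.
\end{equation}

For each $\theta$ there is a point $X=(x,z)\in\Sigma$ with
\begin{equation}\label{witness}
\phi(X)=\hat\rho(\theta),\qquad \big|x/|x|-\theta\big|\lesssim w\Lambda(\theta).
\end{equation}
This is clear if $\hat\rho(\theta)=\rho(\theta)$. Otherwise, apply the bound on $y'(0)$ in Lemma \ref{ray} to the geodesic of length $\hat\rho(\theta)$. By Lemma \ref{mer}, it follows that
\begin{equation}\label{hat}
0\leq\hat\rho-\rho\lesssim w\Lambda.
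\end{equation}

\begin{lemma}\label{pair}
Put $\Delta=C_0w^2\Lambda^2$ with $C_0$ large, and $u=\hat\rho-1-\Delta$. Then for all $\theta_1,\theta_2$,
\[
u(\theta_1)+u(\theta_2)\leq\tfrac13|\theta_1+\theta_2|^2.
\]
\end{lemma}

\begin{proof}
Take $X_1,X_2$ as in \eqref{witness}. Write $\phi_i=\phi(X_i)$, $\tilde\theta_i=x_i/|x_i|$, $\Lambda_i=\Lambda(\theta_i)$ and $\eta=|\tilde\theta_1+\tilde\theta_2|$. By \eqref{witness} and Young's inequality, it is enough to show
\begin{equation}\label{pair2}
\phi_1+\phi_2\leq2+0.3\,\eta^2+O\big(w^2(\Lambda_1^2+\Lambda_2^2)\big).
\end{equation}
We may assume $\phi_1+\phi_2>2+0.3\eta^2$. We have $|x_i|=1+o(1)$ and
\[
(|x_1|+|x_2|)^2=|x_1-x_2|^2+|x_1||x_2|\eta^2,
\]
so $|x_1|+|x_2|\leq2+0.26\eta^2$. With \eqref{phi}, this gives $\eta\leq10\sqrt w$ and $|x_1|+|x_2|\geq2-4w$.

Use coordinates relative to the direction $\theta$ of $\tilde\theta_1-\tilde\theta_2$. Then $r(X_1)-r(X_2)\geq2-O(w)$ and $|y(X_i)|=|x_i|\eta/2$. A minimizer from $X_1$ to $X_2$ has length $L\leq2$, so $|y|\lesssim\sqrt w$ on it. Let $Z$ be a point of it with $r=0$, and let $L_i=\dist(Z,X_i)=1+o(1)$. Apply Lemma \ref{geo} to the two halves, with directions $\theta$ and $-\theta$. Their initial velocities are opposite, so
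\[
y(Z)=\frac{L_2\,y(X_1)+L_1\,y(X_2)}{L}+O\big(w(\Lambda_1+\Lambda_2)\big).
\]
Both graphs have slope $O(w)$ near the poles. Therefore
\[
\phi(Z)\leq(1+o(1))|y(Z)|\leq(1+o(1))\,\eta/2+O\big(w(\Lambda_1+\Lambda_2)\big).
\]

Along the minimizer, $\phi^2-s^2$ is a minimum of two concave functions, hence concave. With the Cauchy--Schwarz inequality, we get
\[
\phi(Z)^2+L_1L_2\geq\frac{L_2\phi_1^2+L_1\phi_2^2}{L}\geq\frac{L_1L_2}{L^2}(\phi_1+\phi_2)^2.
\]
Thus $\phi_1+\phi_2\leq2+(1+o(1))\phi(Z)^2$, and \eqref{pair2} follows.
\end{proof}

\subsection{The Santal\'o Inequality}

The Santal\'o inequality would accept the coefficient $1/2$ in Lemma \ref{pair}. The gap between $1/3$ and $1/2$ yields a remainder term.

\begin{lemma}\label{santalo}
$\E\hat\rho^{\,n}+c\,\E(\rho-1)^2\leq1+Cw^2\,\E\Lambda^2$.
\end{lemma}

\begin{proof}
Let $h(x)=\exp\big(-\frac12|x|^2e^{-3u(x/|x|)}\big)$. For $\eta=\big|x/|x|+x'/|x'|\big|$, Lemma \ref{pair} gives
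\[
-\log\big(h(x)h(x')\big)\geq|x||x'|e^{-\eta^2/2}\geq|x||x'|(1-\eta^2/2)=-\langle x,x'\rangle.
\]
Let $v$ be the barycenter of $h$. Apply the functional Santal\'o inequality to $h_1(x)=h(x+v)$ and $h_2(x)=h(-x)e^{\langle v,x\rangle}$. Jensen's inequality gives $\int h_2\geq e^{-|v|^2}\int h$, and $\int h=(2\pi)^{n/2}\E e^{3nu/2}$. Hence
\[
\E e^{3nu/2}\leq e^{|v|^2/2}.
\]

Since $u=o(1)$, polar coordinates give
\[
|v|\leq C\,|\E[e^{3(n+1)u/2}\theta]|\leq C\,|\E[u\theta]|+C\,\E u^2.
\]
By \eqref{center} and \eqref{hat}, $|\E[u\theta]|\lesssim w\,\E\Lambda$. So $|v|^2\leq C\,\E\Delta+o(1)\E u^2$. Expanding the exponential to second order, we find
\[
\E u\leq-\big(\tfrac34n-o(1)\big)\E u^2+C\,\E\Delta.
\]
Consequently,
\[
\E\hat\rho^{\,n}\leq\E e^{nu}+C\,\E\Delta\leq1-\big(\tfrac14n^2-o(1)\big)\E u^2+C\,\E\Delta.
\]
Finally, $(\rho-1)^2\lesssim u^2+\Delta$ by \eqref{hat}.
\end{proof}

\begin{lemma}\label{meantilt}
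$\E\Lambda^2\leq Cw$.
\end{lemma}

\begin{proof}
By \eqref{hyp} and \eqref{bishop},
\begin{equation}\label{lower}
\E\hat\rho^{\,n}\geq\frac{A}{2\omega_n}\geq1-w^{5/2}.
\end{equation}
Since $\Lambda\leq1$, Lemma \ref{santalo} and \eqref{phi} show that $\zeta=|R-1|$ satisfies $\E\zeta^2\leq Cw^2$.

Take $X$ in the region defining $\Lambda(\theta)$. If $a\leq0$, then \eqref{supp} gives $|\mu|\lesssim w$. Suppose $a>0$. The diameter bound gives $r\leq2-R(-\theta)\leq1+\zeta(-\theta)$. Use \eqref{supp} with $x'=R(\theta')\theta'$, where
\[
|\theta'-\theta|\leq8B\sqrt w,\qquad\langle\theta',\mu\rangle\geq4B\sqrt w\,|\mu|.
\]
We obtain $\sqrt w\,|\mu|\lesssim w+\zeta(\theta')+\zeta(-\theta)$. These $\theta'$ fill a fraction at least $c$ of the cap of radius $8B\sqrt w$ about $\theta$. Averaging over them gives
\[
\Lambda(\theta)\leq C\sqrt w+Cw^{-1/2}\big(\mathcal M\zeta(\theta)+\zeta(-\theta)\big).
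\]
The maximal theorem finishes the proof.
\end{proof}

Lemmas \ref{santalo} and \ref{meantilt}, together with \eqref{lower}, give
\begin{equation}\label{summary}
\E\hat\rho^{\,n}\leq1+Cw^3,\qquad\E(\rho-1)^2\leq Cw^{5/2}.
\end{equation}
As $A\leq2\omega_n\E\hat\rho^{\,n}$, this proves Theorem \ref{cubic} for small $w$. For the other values of $w$ it suffices to enlarge $C_n$, since $K$ lies in a ball of radius $D$. \qed

\section{The Tilt of the Normals}

Put $\delta=|\rho-1|$ and $m=\mathcal M\delta$. By \eqref{summary},
\begin{equation}\label{m}
\E\delta^2+\E m^2\leq Cw^{5/2}.
\end{equation}

\subsection{Choice of a Scale}

\begin{definition}[Height]
Let $H(\theta,s)$ be the oscillation of $z$ on $M_\theta\cap\{\phi\geq1-s\}$, or $0$ if this set is empty. Put $\overline H(s)=(\E H(\theta,s)^2)^{1/2}$.
\end{definition}

The function $H$ is nondecreasing in $s$ and is at most $w$. As $\phi\geq r$, it also bounds the oscillation of $z$ on $M_\theta\cap\{r\geq1-s\}$.

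The meridians may descend gradually over many scales, so we single one out. Let $t$ maximize $s^{-1/20}\,\overline H(s)$ among the powers of two $s\in[w^{11/10},1/2]$. Define
\[
S(\theta)=w+\sum_{s=t,2t,4t,\dots,1/2}\frac{H(\theta,s)}{\sqrt s}.
\]

\begin{lemma}\label{scale}
We have
\[
\overline H(t)\gtrsim w\,t^{1/20},\qquad
\overline H(t/2)\leq2^{-1/20}\,\overline H(t),\qquad
\E S^2\lesssim\overline H(t)^2/t.
\]
\end{lemma}

\begin{proof}
The tangent affine functions of $f$ and $g$ at $0$ differ by an affine function that is nonnegative on $\Omega$. It is therefore at most $3(f(0)-g(0))$ on $\Omega$. Since $w$ is the least width, $f(0)-g(0)\geq w/3$. By concavity of $f-g$,
\[
H(\theta,1/2)\geq f(\theta/2)-g(\theta/2)\geq w/9.
\]
This gives the first claim.

By Lemma \ref{mer}, $H(\theta,s)\leq4(s+\delta(\theta))$ for $s\leq1/2$. So for $s\in[w^{11/10},2w^{11/10}]$ we have
\[
s^{-1/20}\,\overline H(s)\leq Cs^{-1/20}(s+w^{5/4})=o(w).
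\]
Thus $t>2w^{11/10}$, and $t/2$ takes part in the maximization. This gives the second claim.

Finally, $\overline H(s)\leq(s/t)^{1/20}\,\overline H(t)$ for each $s$ in the sum, and $w\lesssim\overline H(1/2)$. The third claim follows from Minkowski's inequality.
\end{proof}

\subsection{A Bound Independent of the Dimension}

In this subsection $\theta$ is fixed. We use coordinates relative to it, and write $H(s)$, $S$, $m$ for the values at $\theta$. By monotonicity of $H$ and the bound $H\leq w$,
\begin{equation}\label{sum}
\sum_{j\geq0,\ 2^jd\leq1}\frac{H(8\cdot2^jd)}{\sqrt{2^jd}}\lesssim S\qquad\text{whenever }d\geq t/16.
\end{equation}

Let $\sigma$ be the least number $\sigma\geq t/16$ such that
\begin{equation}\label{sigma}
1-R(\theta')\leq\max\{\sigma,|\theta'-\theta|^2\}\qquad\text{for all }\theta'.
\end{equation}
If $\sigma>t/16$, then by compactness there is $\theta_1$ with
\begin{equation}\label{dent}
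R(\theta_1)=1-\sigma,\qquad|\theta_1-\theta|^2\leq\sigma,
\end{equation}
and in particular $\sigma=o(1)$. For $4\sigma\leq d\leq1/10$, condition \eqref{sigma} implies that $\Omega$ contains the disk
\[
Y_d=\{(1-d)\theta+y:\ y\perp\theta,\ |y|\leq\sqrt d/2\}.
\]
Indeed, its points have norm at most $1-4d/5$, and their directions are within $\sqrt{d/3}$ of $\theta$.

\begin{lemma}\label{box}
Let $4\sigma\leq d\leq1/10$ and $\ell\geq0$. On the part of $K$ where $|1-r|\leq2d$ and $|y|\leq\ell$, the oscillation of $z$ is $O(H(2d)+S\ell)$.
\end{lemma}

\begin{proof}
Let $F_d$ and $G_d$ be the tangent affine functions of $f$ and $g$ at $(1-d)\theta$. Then $G_d\leq z\leq F_d$ on $K$, and the two functions differ by at most $H(d)$ at $(1-d)\theta$. Comparing with the chords to $(1-2d)\theta$ and $(1-d/2)\theta$, we see that their slopes in the direction $\theta$ are $O(H(2d)/d)$.

It remains to show that their gradients in $y$ are $O(S)$. For $d\geq1/20$ they are $O(w)$. For smaller $d$, the affine functions $F_d-G_{2d}$ and $F_{2d}-G_d$ are nonnegative on $Y_d$, and are $O(H(4d))$ at its center. Hence
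\[
|\nabla_yF_d-\nabla_yG_{2d}|+|\nabla_yG_d-\nabla_yF_{2d}|\lesssim H(4d)/\sqrt d.
\]
Now sum over $d,2d,4d,\dots$ and use \eqref{sum}.
\end{proof}

The next lemma says that $\partial\Omega$ can lie far inside the unit sphere near $\theta$ only if the meridians descend a lot, or if $\rho$ is far from $1$.

\begin{lemma}\label{dentlemma}
If $\sigma>t/16$, then $\sigma\leq C_0S^2+Cm^2/t$.
\end{lemma}

\begin{proof}
Take $\theta_1$ as in \eqref{dent}, and a supporting hyperplane of $\Omega$ at $R(\theta_1)\theta_1$. On the half of the cap $|\theta'-\theta_1|^2\leq\sigma$ toward which its normal leans, we have $R(\theta')\langle\theta',\theta_1\rangle\leq1-\sigma$. So $R(\theta')\leq1-\sigma/2$ there.

This half cap fills a fraction at least $c$ of the cap of radius $2\sqrt\sigma$ about $\theta$. If $\delta\geq\sigma/4$ on all of it, then $\sigma\leq Cm$, and hence $\sigma\leq16\sigma^2/t\leq Cm^2/t$.

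Otherwise there is $\theta'$ with
\[
|\theta'-\theta|\leq2\sqrt\sigma,\qquad\rho(\theta')-R(\theta')\geq\sigma/4.
\]
Now $\rho(\theta')$ is at most the length of the longer of the two graphs forming $M_{\theta'}$. So for $k(s)=f(s\theta')$ or for $k(s)=-g(s\theta')$,
\begin{equation}\label{excess}
\frac\sigma4\leq\int_0^{R(\theta')}\min\{|k'|,k'^2\}\,ds.
\end{equation}
The function $k$ is concave, and $R(\theta')\geq1-4\sigma$ by \eqref{sigma}. Let $8\sigma\leq d\leq1/40$. By Lemma \ref{box}, with $4d$ in place of $d$ and $\ell=2\sqrt\sigma$, the oscillation of $k$ on $[1-4d,R(\theta')]$ is $O(H(8d)+S\sqrt\sigma)$. By concavity,
\[
|k'|\lesssim\frac{H(8d)+S\sqrt\sigma}{d}\qquad\text{on }[1-2d,1-d].
\]
Take $d=8\sigma,16\sigma,\dots$. By \eqref{sum}, these intervals contribute $O(S^2)$ to \eqref{excess}. The interval $s\leq39/40$ contributes $O(w^2)$. The interval $s\geq1-8\sigma$ contributes at most twice the oscillation of $k$ on it, which is $O(S\sqrt\sigma)$. Thus $\sigma\lesssim S^2+S\sqrt\sigma$, so $\sigma\lesssim S^2$.
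\end{proof}

\begin{lemma}\label{tilt}
If $X\in\Sigma$ has $-1/2\leq r\leq1-t/4$ and $|y|\leq w^{3/4}$, then
\[
|\mu|^2\leq C_0S^2+Cm^2/t.
\]
\end{lemma}

\begin{proof}
If $r\leq9/10$, then $|\mu|\lesssim w\leq S$. Otherwise put $d=\max\{1-r,4\sigma\}$, so that $t/4\leq d\leq1/10$. As $t\geq w^{11/10}$, we have $|y|=o(\sqrt d)$.

Take $X'\in K$ over the point of $Y_d$ that is farthest in the direction $\mu$. By Lemma \ref{box} and \eqref{sum}, the heights of $X$ and $X'$ differ by $O(S\sqrt d)$. The inequality $\langle X'-X,\nu\rangle\leq0$ therefore gives
\[
|\mu|\sqrt d\lesssim S\sqrt d+d-(1-r).
\]
If $d=1-r$, we are done. If not, then $\sigma>t/16$ and $|\mu|\lesssim S+\sqrt\sigma$, and Lemma \ref{dentlemma} applies.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{local}}

Let $I=[1-t/2,\,1-t/4]$. We estimate the area of the band $\{\phi\in I\}$ from both sides. Put
\[
\mathcal A=\frac{\operatorname{Area}\{\phi\in I\}}{n\omega_n},\qquad
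\mathcal A_0=2\,\E\int_{I\cap[0,\rho]}s^{n-1}ds,\qquad
W=\int_Is^{n-1}ds\geq ct.
\]

\subsection{The Area of the Band}

\begin{lemma}\label{below}
$\mathcal A\geq\mathcal A_0-Cw^{5/2}$.
\end{lemma}

\begin{proof}
Apply \eqref{bishop} to $J=\R\setminus I$. Since $\hat\rho\geq\rho$, we get
\[
\frac{A}{n\omega_n}-\mathcal A\leq\frac2n\,\E\hat\rho^{\,n}-\mathcal A_0.
\]
Now use \eqref{hyp} and \eqref{summary}.
\end{proof}

\begin{lemma}\label{above}
$\mathcal A\leq\mathcal A_0-\big(c_0(n-1)-C_0-o(1)\big)\,W\,\overline H(t)^2/t$.
\end{lemma}

\begin{proof}
Let $\lambda(\theta)^2=C_0S(\theta)^2+Cm(\theta)^2/t$ be the bound in Lemma \ref{tilt}. Take $X\in M_\theta$ with $\phi(X)\in I$, and a minimizer $\gamma$ realizing $\phi(X)$. By Lemma \ref{ray}, $|y|\lesssim w$ on $\gamma$. Also $-O(w)\leq r\leq1-t/4$ on $\gamma$. Hence $\Lambda_\gamma\leq\lambda(\theta)$.

In terms of $\theta$ and the arc length $s$ of the meridians, the area element of $\Sigma$ is $r^{n-1}|N|^{-1}\,ds\,d\theta$, where $|N|^2=1-|\mu|^2$. On either branch, Lemma \ref{ray} gives $ds\leq(1+O(\Lambda_\gamma^2))\,d\phi$. Put $\xi=\phi-r\in[0,2w]$. Since $\phi\leq1$ on the band,
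\[
r^{n-1}\leq\phi^{n-1}\big(1-\tfrac12(n-1)\xi\big).
\]
So on each branch the area element of the band is at most
\begin{equation}\label{element}
\phi^{n-1}\big(1-\tfrac12(n-1)\xi+O(\lambda^2)\big)\,d\phi\,d\theta.
\end{equation}

Next we bound $\xi$ from below. Let $V(\theta)=H(\theta,t)-H(\theta,t/2)$, and suppose $\delta(\theta)\leq t/4$. Then both branches of $M_\theta$ run through all the values $1-t\leq\phi\leq1-t/4$. Consider the two arcs on which $1-t\leq\phi\leq1-t/2$. Each has length at most $t$, and on one of them $z$ has total variation at least $V/2$. By Lemma \ref{mer} and the Cauchy--Schwarz inequality, on that branch
\[
\xi\geq\frac{V^2}{32t}-o(w^2)\qquad\text{whenever }\phi\in I.
\]
Elsewhere we use only $\xi\geq0$. Integrating \eqref{element}, we obtain
\begin{equation}\label{integrated}
\mathcal A\leq\mathcal A_0+W\Big(O(\E\lambda^2)-\frac{n-1}{64t}\,\E\big[V^2\mathbf 1_{\delta\leq t/4}\big]+o(w^2)\Big).
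\end{equation}

By Lemma \ref{scale} and $t\geq w^{1.1}$,
\begin{equation}\label{small}
\overline H(t)^2\gtrsim w^2t^{0.1}\geq w^{2.11}.
\end{equation}
In particular $w^2\lesssim\overline H(t)^2/t$ and $w^{5/2}=o(\overline H(t)^2)$. So \eqref{m} and Lemma \ref{scale} give
\[
\E\lambda^2\lesssim\overline H(t)^2/t,\qquad
\E V^2\geq\big(\overline H(t)-\overline H(t/2)\big)^2\gtrsim\overline H(t)^2.
\]
The directions with $\delta>t/4$ are negligible. Indeed, Chebyshev's inequality and $t^{2.1}\geq w^{2.31}$ give
\[
\E\big[V^2\mathbf 1_{\delta>t/4}\big]\leq Cw^2\cdot\frac{w^{5/2}}{t^2}\leq Cw^{0.19}\,w^2t^{0.1}=o(\overline H(t)^2).
\]
Substituting these estimates in \eqref{integrated} proves the lemma.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
The constants $c_0$ and $C_0$ in Lemma \ref{above} are absolute. Choose $n_0$ with $c_0(n_0-1)\geq C_0+2$, and fix $n\geq n_0$. If $w$ is small and \eqref{hyp} holds, Lemmas \ref{below} and \ref{above} give $\overline H(t)^2\leq Cw^{5/2}$. This contradicts \eqref{small} once $w$ is below a threshold depending only on $n$. Below that threshold, every smooth strictly convex body with $D=2$ therefore satisfies $A<2\omega_n(1-w^{5/2})$. Scaling and approximation give the theorem.
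\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
The intrinsic diameter is at least the Euclidean diameter. So $w\leq\varepsilon_nD$ for every $K$ close enough to a given flat $n$-ball. If $K$ has interior points, Theorem \ref{main} gives the strict inequality. If $K$ is flat, then $A$ is twice its $n$-volume, and Bieberbach's theorem gives the inequality, with equality only for a ball.

Conversely, take a doubly covered unit ball. Two of its points can be joined through either center, and the lengths of these two paths add up to $4$. Hence $D=2$, and equality holds.
\end{proof}

\begin{thebibliography}{AKM}

\bibitem[A]{A} A. D. Alexandrov, \emph{Die innere Geometrie der konvexen Fl\"achen}, Akademie-Verlag, Berlin, 1955.

\bibitem[AKM]{AKM} S. Artstein-Avidan, B. Klartag and V. Milman, \emph{The Santal\'o point of a function, and a functional form of the Santal\'o inequality}, Mathematika 51 (2004), 33--48.

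\bibitem[CC]{CC} E. Calabi and J. Cao, \emph{Simple closed geodesics on convex surfaces}, J. Differential Geom. 36 (1992), 517--549.

\bibitem[FK]{FK} P. Freitas and D. Krej\v{c}i\v{r}\'{\i}k, \emph{Alexandrov's isodiametric conjecture and the cut locus of a surface}, Tohoku Math. J. 67 (2015), 405--417.

\bibitem[L]{L} J. Lehec, \emph{A direct proof of the functional Santal\'o inequality}, C. R. Math. Acad. Sci. Paris 347 (2009), 55--58.

\bibitem[LS]{LS} M. Lai and G. Sun, \emph{Isodiametric inequalities via coupled geodesic random walks}, arXiv:2612.45814.

\bibitem[P]{P} P. Petersen, \emph{Riemannian Geometry}, third edition, Springer, 2016.

\bibitem[Sh]{Sh} T. Shioya, \emph{Estimate of isodiametric constant for closed surfaces}, arXiv:1407.8275.

\bibitem[St]{St} M. Stehl\'{\i}k, \emph{An improved isodiametric inequality for convex surfaces}, arXiv:2611.08829.

\bibitem[T]{T} Tseng, \emph{Area and intrinsic diameter of closed convex surfaces}, Hexagon preprint 2612.02270v1 (2026), as cited in \cite{LS}.

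\bibitem[W]{W} Z. Wang, \emph{Farthest point map on a centrally symmetric convex polyhedron}, Geom. Dedicata 204 (2020); arXiv:1802.06934.

\end{thebibliography}

\end{document}
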